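# Higher-order Kronecker limit formulas and rational points of infinite order on modular Jacobians

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f$ be a weight two cusp form for a Fuchsian group $\Gamma$ of the first kind. The Eisenstein series twisted by $|\langle\gamma,f\rangle|^2$ has a double pole at $s=1$, and its Kronecker limit function defines higher-order Dedekind symbols. Jorgenson, O'Sullivan and Smajlović proved that these symbols are rational for the genus one groups $\Gamma_0(N)$, and asked what happens in general. We write the limit function in terms of theta functions and identify the symbols with the real coordinates of a point on the Jacobian. This gives a necessary and sufficient condition for rationality.

We then prove that the Manin–Drinfeld theorem has no analogue in this setting. For the newform $f$ of any elliptic curve over $\mathbb Q$, the point attached to $f(z)+\ell f(\ell z)$ has Néron–Tate height $(\pi/V)(\log\ell+O(1))$ as the prime $\ell$ grows, where $V$ is the hyperbolic volume. The symbols therefore take transcendental values for all large $\ell$. Finally, we show that the symbols attached to Hecke operators produce a rational point of infinite order on a given elliptic curve exactly when the curve has analytic rank one.

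## Table of Contents

1. Introduction and statement of results
2. The Kronecker limit function and theta functions
3. Rationality and transcendence: Proof of Theorem 1.2
4. Heights and local energies
5. The height of $P_{f_\ell}$: Proof of Theorem 1.3
6. Hecke operators and Heegner points: Proof of Theorem 1.4
7. Bounding the local energies: Proof of Proposition 4.1
8. Examples

References

## §1. Introduction and statement of results

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a Fuchsian group of the first kind with a cusp of width one at $\infty$. Write $V$ for the volume of $\Gamma\backslash\mathbf H$, $X$ for its compactification, and $J$ for the Jacobian of $X$. Put $e(z)=e^{2\pi iz}$ and $j(\gamma,z)=cz+d$. The Eisenstein series
$$E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\operatorname{Im}(\gamma z)^s$$
has residue $1/V$ at $s=1$, with constant term $\mathcal K_1(z)$. For the modular group, Kronecker's formula reads
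$$\mathcal K_1(z)=-\frac1{4\pi}\log\big(y^{12}|\Delta(z)|^2\big)+\text{const}.\tag{1.1}$$

The transformation law of $\log\Delta$ is given by Dedekind sums, which are rational. Any $\Gamma$ has corresponding Dedekind symbols, and they are rational precisely when a certain divisor class is torsion; see [Sc], [M-R], [Bu]. By the Manin–Drinfeld theorem, they are rational for all congruence groups.

For $0\neq f\in S_2(\Gamma)$ put
$$F(z)=2\pi i\int_{i\infty}^z f(w)\,dw,\qquad \langle\gamma,f\rangle=F(\gamma z)-F(z).$$
Goldfeld [Gd] introduced the series $E^*(z,s)$ obtained by inserting $\langle\gamma,f\rangle$ into $E(z,s)$. It has a simple pole at $s=1$ with residue $-F(z)/V$, and its Kronecker limit formula was found by Jorgenson and O'Sullivan [J-O'S].

Dedekind symbols reappear at the next order. Let $\|f\|$ be the Petersson norm and $V_f=V/(16\pi^2\|f\|^2)$. By [P-R] and [J-O'S-S],
$$E^{**}(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|\langle\gamma,f\rangle|^2\operatorname{Im}(\gamma z)^s=\frac1{VV_f}\left(\frac1{(s-1)^2}+\frac{\mathcal K_{3,f}(z)}{s-1}+O(1)\right),$$
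where
$$\mathcal K_{3,f}(z)=-\log y+b_0+2\operatorname{Re}H_f(z),\qquad H_f(z)=\sum_{n>0}b_ne(nz).$$
The *higher-order Dedekind symbol* $S_f^*:\Gamma\to\mathbb R$ is defined by
$$H_f(\gamma z)=H_f(z)-\log j(\gamma,z)+V_f\Big(\overline{\langle\gamma,f\rangle}F(z)+\tfrac12|\langle\gamma,f\rangle|^2\Big)-2\pi iS_f^*(\gamma).\tag{1.2}$$
It is proved in [J-O'S-S] that $S^*_f$ is rational on the twelve groups $\Gamma_0(N)$ of genus one, and the authors ask for which groups rationality holds.

To state our results we need some notation. A divisor $D$ of degree zero on $X$ is the divisor of a multivalued meromorphic function with multipliers $e(c_D(\gamma))$, where $c_D$ is real. The map $D\mapsto c_D$ is an isomorphism of real Lie groups from $J(\mathbb C)$ to $\operatorname{Hom}(H_1(X,\mathbb Z),\mathbb R/\mathbb Z)$. Hence
$$J(\mathbb C)\otimes\mathbb Q\cong\operatorname{Hom}\big(H_1(X,\mathbb Z),\mathbb R/\mathbb Q\big).$$
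We call the values $c_P(\gamma)$ the *real coordinates* of $P$. From now on divisor classes have rational coefficients, so $P=0$ means that $P$ is torsion.

Let
$$\xi=\frac{2\pi}V\Big(K_X+\sum_{x\in X}(1-1/e_x)\,x\Big),$$
where $e_x$ is the elliptic order of $x$, and $e_x=\infty$ at cusps. This class has degree one. For a congruence group it equals the class of any cusp, by the Manin–Drinfeld theorem.

Let $T$ be a self-adjoint operator on $S_2(\Gamma)$ induced by an element of $\operatorname{End}(J)\otimes\mathbb Q$. Choose an orthogonal basis with $Tf_j=\lambda_jf_j$, and set
$$\mathcal K_T=\frac{4\pi}V\sum_j\lambda_j\mathcal K_{3,f_j},\qquad S_T=\frac{4\pi}V\sum_j\lambda_jS^*_{f_j}.$$
The factor $4\pi/V$ is rational. The vector $\mathbf F=(F_j)$ induces the map $\iota:X\to J$, $x\mapsto x-\infty$. Let $L_T\in\operatorname{Pic}(J)\otimes\mathbb Q$ be the symmetric class with Riemann form
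$$R_T(u,v)=\sum_j\lambda_j\frac{u_j\bar v_j}{4\pi^2\|f_j\|^2}.$$
This form is the principal polarization composed with $T$. Put
$$P_T=\iota^*L_T-(\operatorname{tr}T)\,\xi\in J(\mathbb C)\otimes\mathbb Q.$$
Our first result is the analogue of (1.1).

**Theorem 1.1.** *There are an integer $m\ge1$, a meromorphic theta function $\theta$ for $mL_T$, and a meromorphic automorphic form $G$ of weight $k=4\pi m\operatorname{tr}T/V$ and unitary character $e(mS_T)$, such that*
$$m\mathcal K_T(z)=-\log\big(y^k|G(z)|^2\big)+\log|\theta(\mathbf F(z))|^2+\mathrm{const}.$$
*Moreover $S_T(\gamma)\equiv c_{P_T}(\gamma)\pmod{\mathbb Q}$ for all $\gamma\in\Gamma$.*

Suppose that the periods of $f$ lie in a lattice $\Lambda$. Then $F$ induces a map $\phi:X\to\mathbb C/\Lambda$, and we put
$$P_f=\frac{\phi^*(0)}{\deg\phi}-\xi.$$
This class does not depend on $\Lambda$. The next theorem answers the question of [J-O'S-S] for the higher-order symbols.

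**Theorem 1.2.** *The symbol $S_f^*$ takes only rational values if and only if the periods of $f$ lie in a lattice and $P_f=0$. In particular, on a group of positive genus, all the symbols $S^*_f$ are rational if and only if $X$ has genus one and $\infty-\xi$ is torsion.*

*If $\Gamma$ is conjugate to a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$, the periods of $f$ lie in a lattice, and $P_f\ne0$, then $S^*_f$ takes a transcendental value.*

One might expect $P_f$ to vanish on congruence groups, as the cuspidal classes do. Our main theorem shows that this fails for every elliptic curve over $\mathbb Q$ once the level is raised. Write $\langle\,,\rangle_{\rm NT}$ for the Néron–Tate pairing over $\mathbb Q$, normalized as in the conjecture of Birch and Swinnerton-Dyer.

**Theorem 1.3.** *Let $f$ be the newform of an elliptic curve over $\mathbb Q$ of conductor $N$. For a prime $\ell\nmid N$, let $f_\ell(z)=f(z)+\ell f(\ell z)$, and let $V$ be the volume of $\Gamma_0(N\ell)\backslash\mathbf H$. Then $P_{f_\ell}\in J_0(N\ell)(\mathbb Q)\otimes\mathbb Q$, and*
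$$\langle P_{f_\ell},P_{f_\ell}\rangle_{\rm NT}=\frac\pi V\big(\log\ell+O_f(1)\big).$$
*For all sufficiently large $\ell$, the $\ell$-new component of $P_{f_\ell}$ is non-zero, and $S^*_{f_\ell}$ takes a transcendental value on $\Gamma_0(N\ell)$.*

The proof uses neither CM points nor $L$-functions. It equates two arithmetic self-intersection numbers. One is essentially the desired height, and the other is essentially a local quantity at $\ell$.

We can also fix the elliptic curve on which a point is wanted. Let $A=\mathbb C/(\mathbb Z\omega_1+\mathbb Z\omega_2)$ be an optimal elliptic curve over $\mathbb Q$ of conductor $N$, with $\operatorname{Im}(\bar\omega_1\omega_2)>0$. For a multiple $N'$ of $N$, let $\phi:X_1(N')\to X_0(N)\to A$ be the usual map. Choose $\gamma_1,\gamma_2\in\Gamma_1(N')$ whose homology classes are the pull-backs under $\phi$ of the cycles $\omega_1,\omega_2$.

**Theorem 1.4.** *The following are equivalent.*

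(a) *$L(A,s)$ has a simple zero at $s=1$.*

(b) *For some $N'$ and $n$, with $T=T_n+T_n^*$ acting on $S_2(\Gamma_1(N'))$, one of $S_T(\gamma_1)$ and $S_T(\gamma_2)$ is irrational.*

*For $N'$ and $n$ as in (b), one of these two numbers is transcendental, and a non-zero integer multiple of*
$$w=S_T(\gamma_2)\,\omega_1-S_T(\gamma_1)\,\omega_2$$
*is a point of infinite order in $A(\mathbb Q)$.*

The points $P_T$ themselves are not new. They are the Chow–Heegner points of S. Zhang and of Darmon, Rotger and Sols, who relate them to iterated integrals, diagonal cycles and triple product $L$-functions [D-R-S]. Their description by fixed points of correspondences, which we use in section 6, is also known; see [D-R-S] and [D-LF]. Lupoian and Rawson [L-R] use such points, for small Hecke operators, to show that Ceresa cycles of modular curves are non-trivial; see also [K-L-Q-Y]. Those results do not prescribe the form $f$.

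What we add is the identification with Dedekind symbols, the height formula and non-vanishing for every fixed $f$, and the unconditional equivalence in Theorem 1.4. We make no progress on Goldfeld's Modular Symbol Conjecture, which first motivated these Eisenstein series. We also do not decide whether only finitely many *newforms* have rational symbols.

The paper is arranged as follows. Sections 2 and 3 prove Theorems 1.1 and 1.2. In section 4 we recall the arithmetic Hodge index theorem and state a bound for its local terms, whose proof is postponed to section 7. Sections 5 and 6 prove Theorems 1.3 and 1.4. Section 8 contains examples and a question.

## §2. The Kronecker limit function and theta functions

Let $\sigma_{\mathfrak b}$ be a scaling matrix for the cusp $\mathfrak b$. The Fourier expansion of $E^{**}$ has no term $y^s$ ([J-O'S-S], §2.3):
$$E^{**}(\sigma_{\mathfrak b}z,s)=\varphi_{\mathfrak b}(0,s)y^{1-s}+\sum_{n\ne0}\varphi_{\mathfrak b}(n,s)W_s(nz).\tag{2.1}$$
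Here $W_s$ is the Whittaker function.

**Lemma 2.1.** *The function $u_f=V_f|F|^2-\mathcal K_{3,f}$ is $\Gamma$-invariant, and $u_f(\sigma_{\mathfrak b}z)=\log y+O(1)$ as $y\to\infty$, at every cusp $\mathfrak b$.*

**Proof:** The series
$$\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|F(\gamma z)|^2\operatorname{Im}(\gamma z)^s=E^{**}(z,s)+\bar FE^*(z,s)+F\,\overline{E^*(z,\bar s)}+|F|^2E(z,s)$$
is $\Gamma$-invariant. Its residue at $s=1$ is
$$\frac{\mathcal K_{3,f}}{VV_f}-\frac{2|F|^2}V+\frac{|F|^2}V=-\frac{u_f}{VV_f},$$
which proves the invariance.

The leading Laurent coefficient of $E^{**}$ is constant, so only the first term of (2.1) has a double pole. Taking residues gives $\mathcal K_{3,f}(\sigma_{\mathfrak b}z)=-\log y+O(1)$. Finally, $F$ is bounded at each cusp. $\square$

The invariance of $u_f$ is the real part of (1.2). This explains why $S_f^*(\gamma)$ is real and independent of $z$.

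**Proof of Theorem 1.1:** The form $\operatorname{Im}R_T$ is rational on the period lattice of $J$, and $\operatorname{tr}T$ is rational. Choose $m$ so that $m\operatorname{Im}R_T$ takes even integer values on the lattice, and so that $k$ is an integer divisible by $2e_x$ for every non-cuspidal $x$.

By the Appell–Humbert theorem and the projectivity of $J$, there is a meromorphic function $\theta$ such that, for each period $\lambda$,
$$\theta(u+\lambda)=\exp\Big(\pi mR_T(u,\lambda)+\frac{\pi m}2R_T(\lambda,\lambda)\Big)\theta(u).$$
We choose $\theta$ so that its divisor does not contain $\iota(X)$. This divisor represents $mL_T$, and $\|\theta(u)\|^2=|\theta(u)|^2e^{-\pi mR_T(u,u)}$ is periodic.

Put $h=(4\pi m/V)\sum_j\lambda_jH_{f_j}$, and let $\lambda=(\langle\gamma,f_j\rangle)_j$. By (1.2),
$$h(\gamma z)=h(z)-k\log j(\gamma,z)+\pi mR_T(\mathbf F(z),\lambda)+\frac{\pi m}2R_T(\lambda,\lambda)-2\pi imS_T(\gamma).$$
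Hence $G=\theta(\mathbf F)e^{-h}$ satisfies
$$G(\gamma z)=j(\gamma,z)^k\,e(mS_T(\gamma))\,G(z).$$
The formula for $m\mathcal K_T$ follows from the definition of $G$. It can be rewritten as
$$y^k|G|^2=C\,\|\theta(\mathbf F)\|^2\exp\Big(\frac{4\pi m}V\sum_j\lambda_ju_{f_j}\Big)$$
with $C>0$. By Lemma 2.1, the exponential is comparable to $y^k$ in the coordinate at each cusp. So the divisor of $G$, measured in local parameters on $X$ and including the cusps, is $\iota^*\operatorname{div}\theta$.

Let $g_0(z)\,dz$ be a non-zero meromorphic differential on $X$. The form $g_0^{k/2}$ has weight $k$ and trivial character. Its divisor is integral, of class $(kV/4\pi)\xi=m(\operatorname{tr}T)\xi$.

The quotient $G/g_0^{k/2}$ therefore has integral order at every point of $X$. So it is a multivalued meromorphic function on $X$, with multipliers $e(mS_T)$ and divisor class $mP_T$. This proves the last assertion. $\square$

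## §3. Rationality and transcendence: Proof of Theorem 1.2

We use the following case of Wüstholz's analytic subgroup theorem [Wu]. Let $B$ be an abelian variety over $\overline{\mathbb Q}$, and let $W\subset\operatorname{Lie}B_{\mathbb C}$ be a subspace defined over $\overline{\mathbb Q}$. If $u\in W$ and $\exp u$ is algebraic, then there is an abelian subvariety $B'$ with $u\in\operatorname{Lie}B'_{\mathbb C}\subset W$. The next lemma is a standard consequence.

**Lemma 3.1.** *Let $J$ be a Jacobian over $\overline{\mathbb Q}$. If all real coordinates of $P\in J(\overline{\mathbb Q})$ are algebraic, then $P$ is torsion.*

**Proof:** Let $\lambda_1,\dots,\lambda_{2g}$ be a basis of the period lattice. By hypothesis $P$ has a logarithm $u_0=\sum x_i\lambda_i$ with algebraic $x_i$. Apply the theorem with
$$B=J\times J^{2g},\qquad u=(u_0,\lambda_1,\dots,\lambda_{2g}),\qquad W=\Big\{z_0=\sum x_iz_i\Big\}.$$
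The projection $B'\to J^{2g}$ is injective on Lie algebras, so its kernel is finite. This kernel contains $\exp u=(P,0,\dots,0)$. $\square$

**Proof of Theorem 1.2:** Applying (1.2) to a product gives
$$S_f^*(\gamma\tau)-S_f^*(\gamma)-S_f^*(\tau)\equiv\frac{V_f}{2\pi}\operatorname{Im}\big(\langle\gamma,f\rangle\overline{\langle\tau,f\rangle}\big)\pmod{\mathbb Z}.$$
The periods of $f$ span $\mathbb C$ over $\mathbb R$, since otherwise some $\operatorname{Re}(cF)$ would be a non-constant harmonic function on $X$. Fix two independent periods. If $S^*_f$ is rational, the congruence shows that every period is a rational combination of these two. The group of periods is finitely generated, so it is a lattice.

Now suppose that the periods lie in a lattice $\Lambda$ of covolume $a$, so that $4\pi^2\|f\|^2=a\deg\phi$. The orthogonal projection $T$ onto $\mathbb Cf$ is induced by $\phi^*\phi_*/\deg\phi$. The form $(\deg\phi)R_T$ is the pull-back of $u\bar v/a$, which is the Riemann form of the divisor $(0)$ on $\mathbb C/\Lambda$. Hence
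$$P_T=P_f,\qquad S_T=\frac{4\pi}VS^*_f.$$
By Theorem 1.1, $S_f^*$ is rational exactly when $P_f=0$.

Only countably many lines in $S_2(\Gamma)$ have their periods in a lattice, because $\operatorname{End}(J)\otimes\mathbb Q$ is countable. So rationality for all $f$ forces genus one, and in genus one $P_f=\infty-\xi$.

For a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$, the curve $X$, its cusps and elliptic points, and $\phi$ are all defined over $\overline{\mathbb Q}$. The last assertion therefore follows from Lemma 3.1. $\square$

## §4. Heights and local energies

We use Zhang's adelic line bundles [Zh1], [Zh2], written additively and with rational coefficients. Let $Y$ be a smooth projective curve over $\mathbb Q$. An adelic line bundle $\bar M$ has a curvature measure $c_1(\bar M)_v$ at each place $v$, of total mass $\deg M$. This measure lives on $Y(\mathbb C)$ if $v=\infty$, and on the Berkovich curve over $\mathbb C_p$ if $v=p$; see [CL], [Th]. We take $|p|_p=1/p$, and give the annulus $r<|t|<1$ length $\log(1/r)$.

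On an elliptic curve $A/\mathbb Q$, the bundle $\mathcal O(0)$ has a canonical adelic metric $\bar{\mathcal O}(0)$. By [Zh2], its curvatures are non-negative, its self-intersection is zero, and the theorem of the cube holds for it isometrically.

All bundles below are linear combinations of pull-backs of $\bar{\mathcal O}(0)$. Their metrics are smooth at $\infty$. At $p$ they differ from a model metric by a continuous, piecewise quadratic function on a finite subgraph, extended by retraction. For functions $u$ of these two kinds, set
$$D_\infty(u)=\frac1{2\pi}\int|\nabla u|^2\,dx\,dy,\qquad D_p(u)=\int (u')^2\,ds.$$

Suppose that $\deg M=0$. At each place the metric of $\bar M$ is $e^{-u_v}$ times a metric of curvature zero. For a second bundle $\bar M'$ of degree zero, define the *local energy*
$$\mathcal E_v(\bar M,\bar M')=-\int u_v\,c_1(\bar M')_v.$$
It depends only on the two curvatures at $v$, and $\mathcal E_v(\bar M):=\mathcal E_v(\bar M,\bar M)$ equals $D_v(u_v)$. The Hodge index theorem of Faltings and Hriljac ([Fa], [Hr], and [Zh1] in this language) states that
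$$-\bar M^2=\langle M,M\rangle_{\rm NT}+\sum_v\mathcal E_v(\bar M).\tag{4.1}$$

Now let $f$ be as in Theorem 1.3. Let $\phi:X_0(N)\to A$ be the optimal parametrization, with $\phi(\infty)=0$, and put
$$\bar L=\frac{\phi^*\bar{\mathcal O}(0)}{\deg\phi}.$$
The underlying class of $\bar L$ is $P_f+\xi$. Let $Y=X_0(N\ell)$, and let $\pi_1,\pi_2:Y\to X_0(N)$ be the maps $z\mapsto z$ and $z\mapsto\ell z$. Both have degree $\ell+1$. Put $\bar L_i=\pi_i^*\bar L$.

**Proposition 4.1.** *Let $v=\infty$ or $v\mid N$. If $\bar M$ has degree zero on $Y$ and*
$$|c_1(\bar M)_v|\le 2\,c_1(\bar L_1+\bar L_2)_v,$$
*then $\mathcal E_v(\bar M)\ll\ell$. The implied constant depends only on $f$.*

The proof is given in section 7.

## §5. The height of $P_{f_\ell}$: Proof of Theorem 1.3

Implied constants in this section depend only on $f$. Put $\phi_i=\phi\circ\pi_i$. By the theorem of the cube, there is an adelic line bundle $\bar B$ on $Y$ such that
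$$\frac{(m\phi_1+n\phi_2)^*\bar{\mathcal O}(0)}{\deg\phi}=m^2\bar L_1+mn\bar B+n^2\bar L_2\qquad(m,n\in\mathbb Z).\tag{5.1}$$
It is the pull-back of the Poincaré bundle by $(\phi_1,\phi_2)$, divided by $\deg\phi$.

Let $a_\ell$ be the $\ell$-th coefficient of $f$, so that $|a_\ell|\le2\sqrt\ell$. The sum of $\phi_2$ over the fibres of $\pi_1$ is $a_\ell\phi$. Since the Poincaré bundle is biadditive,
$$\pi_{1*}B=2a_\ell L.\tag{5.2}$$
In particular $\deg B=2a_\ell$. Put $\varepsilon=a_\ell/(\ell+1)$, and consider the two bundles of degree zero
$$\bar M=\bar B-\varepsilon(\bar L_1+\bar L_2),\qquad \bar D=\bar L_1-\bar L_2.$$

**Lemma 5.1.** *We have $\bar M^2=(1-\varepsilon^2)\bar D^2$.*

**Proof:** By the projection formula, the left side of (5.1) has self-intersection zero for all $m$ and $n$. Comparing coefficients gives
$$\bar L_i^2=0,\qquad \bar L_i\cdot\bar B=0,\qquad \bar B^2=-2\bar L_1\cdot\bar L_2.$$
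Thus $\bar D^2=-2\bar L_1\cdot\bar L_2$ and $\bar M^2=-2(1-\varepsilon^2)\bar L_1\cdot\bar L_2$. $\square$

Write $\psi=[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N)]$.

**Lemma 5.2.** *We have*
$$\sum_v\mathcal E_v(\bar M)=O(\ell),\qquad\sum_v\mathcal E_v(\bar D)=\frac{12(\ell-1)\log\ell}{\psi}+O(\ell).$$

**Proof:** The bundles (5.1) with $(m,n)=(1,\pm1)$ have non-negative curvature. Hence $|c_1(\bar B)_v|\le c_1(\bar L_1+\bar L_2)_v$. So both $\bar M$ and $\bar D$ satisfy the inequality of Proposition 4.1 at every place. In particular, $\infty$ and the primes dividing $N$ contribute $O(\ell)$.

If $p\nmid N$, then $\phi$ extends to the smooth models over $\mathbb Z_p$. So $c_1(\bar L)_p$ is the unit mass at the point defined by the special fibre of $X_0(N)$. If also $p\ne\ell$, this point has a single preimage under $\pi_1$ and $\pi_2$, the same for both maps. The curvatures of $\bar M$ and $\bar D$ are supported there and have total mass zero, so they vanish.

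It remains to treat $p=\ell$. By [D-R], the special fibre of $Y$ consists of two copies of $X_0(N)_{\mathbb F_\ell}$ meeting at the supersingular points. Let $\delta_\infty$ and $\delta_0$ be the unit masses at the two corresponding Berkovich points. Each $\pi_i$ is an isomorphism on one component and the Frobenius map on the other. Therefore
$$c_1(\bar L_1)_\ell=\delta_\infty+\ell\delta_0,\qquad c_1(\bar L_2)_\ell=\ell\delta_\infty+\delta_0.$$
The curvature of $\bar M$ is supported on these two points and has total mass zero. The Atkin–Lehner involution $w_\ell$ exchanges the two points. It also exchanges $\phi_1$ and $\phi_2$, so it preserves $\bar M$. Hence $c_1(\bar M)_\ell=0$.

On the other hand, $c_1(\bar D)_\ell=(\ell-1)(\delta_0-\delta_\infty)$. The two points are joined by one edge for each supersingular point $x$ of $X_0(N)$. This edge has length $r_x\log\ell$, where $r_x=|\operatorname{Aut}x|/2$. Eichler's mass formula gives $\sum_x1/r_x=(\ell-1)\psi/12$.

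The function $u_\ell$ for $\bar D$ is linear on each edge, and the absolute values of its slopes add up to $\ell-1$. Consequently
$$\mathcal E_\ell(\bar D)=\frac{(\ell-1)^2}{\sum_x(r_x\log\ell)^{-1}}=\frac{12(\ell-1)\log\ell}\psi.\qquad\square$$

**Proof of Theorem 1.3:** Since $\pi_1^*\xi=\pi_2^*\xi$, the class of $\bar D$ is $\pi_1^*P_f-\pi_2^*P_f$. Pull-back by $\pi_i$ multiplies heights by $\ell+1$, so $\langle D,D\rangle_{\rm NT}=O(\ell)$.

Apply (4.1) to both sides of Lemma 5.1. Using Lemma 5.2 and $\varepsilon^2=O(1/\ell)$, we obtain
$$\langle M,M\rangle_{\rm NT}=\frac{12\,\ell\log\ell}\psi+O(\ell).\tag{5.3}$$

We next bound the $\ell$-old part of $M$. By (5.2) and the symmetry $w_\ell$,
$$\pi_{1*}M=\pi_{2*}M=(a_\ell-\varepsilon T_\ell)P_f.\tag{5.4}$$
The operator $T_\ell$ is self-adjoint for the height pairing and has norm at most $2\sqrt\ell$. So the point (5.4) has height $O(\ell)$. The map $(P,Q)\mapsto\pi_1^*P+\pi_2^*Q$ has Gram operator
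$$\begin{pmatrix}\ell+1&T_\ell\\ T_\ell&\ell+1\end{pmatrix}\ \ge\ (\sqrt\ell-1)^2.$$
It follows that the orthogonal projection of $M$ to the $\ell$-old subspace has height $O(1)$.

The form $f_\ell$ corresponds to the map $\phi_1+\phi_2$, which is defined over $\mathbb Q$. By (5.1),
$$P_{f_\ell}=\frac{M}{2(\ell+1+a_\ell)}+\frac{\pi_1^*P_f+\pi_2^*P_f}{2(\ell+1)}.$$
So the $\ell$-old component of $P_{f_\ell}$ has height $O(1/\ell)$. By (5.3), the $\ell$-new component has height
$$\frac{3\log\ell}{\psi\,\ell}+O\Big(\frac1\ell\Big).$$
The two components are orthogonal, and $V=\pi\psi(\ell+1)/3$. This proves the height formula and the non-vanishing. The transcendence statement follows from Theorem 1.2. $\square$

## §6. Hecke operators and Heegner points: Proof of Theorem 1.4

Let $Z$ be a divisor on $X\times X$ that induces $\alpha\in\operatorname{End}(J)$, and let $\Delta_X$ be the diagonal. The following formula is well known.

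**Lemma 6.1.** *We have $\iota^*L_{\alpha+\alpha^*}=Z(\infty)+{}^tZ(\infty)-Z\cdot\Delta_X$.*

**Proof:** Let $\Theta$ be a symmetric theta divisor. On $J\times J$ put $\mathcal P=(p_1+p_2)^*\Theta-p_1^*\Theta-p_2^*\Theta$. Comparing Riemann forms gives $(1,\alpha)^*\mathcal P=L_{\alpha+\alpha^*}$.

The restriction of $(\iota\times1)^*\mathcal P$ to $X\times\{P\}$ has class $-P$ ([B-L], §11.3). By the seesaw principle,
$$(\iota\times\alpha\iota)^*\mathcal P=p_1^*Z(\infty)+p_2^*\,{}^tZ(\infty)-Z.$$
Now restrict to the diagonal. $\square$

Take $X=X_1(N')$ and $T=T_n+T_n^*$. Let $Z$ be the Hecke correspondence $T_n$, which is defined over $\mathbb Q$. It maps cusps to cusps, so Lemma 6.1 gives
$$P_T=-Z\cdot\Delta_X+\deg(Z\cdot\Delta_X)\,\xi.\tag{6.1}$$
Thus $\phi_*P_T\in A(\mathbb Q)\otimes\mathbb Q$.

By taking norms of multivalued functions, we see that the real coordinate of $\phi_*P_T$ on $\omega_i$ is $c_{P_T}(\gamma_i)$. The point $x_1\omega_1+x_2\omega_2$ of $A$ has real coordinate $-x_2$ on $\omega_1$ and $x_1$ on $\omega_2$. Theorem 1.1 therefore gives
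$$\phi_*P_T=w\quad\text{in }A(\mathbb C)\otimes\mathbb Q.$$
So (b) says that $\phi_*P_T\ne0$ for some $N'$ and $n$. The last assertions of Theorem 1.4 follow from this identity and Lemma 3.1. It remains to prove the equivalence.

**Proof that (a) implies (b):** By [F-H], there is an imaginary quadratic field $K$, of discriminant $-d$, in which all primes dividing $2N$ split and for which the twist $A^K$ has $L(A^K,1)\ne0$. By Gross–Zagier [G-Z], the Heegner point $y_K\in A(K)$ has infinite order, for any choice of ideal $\mathfrak n$ with $\mathcal O_K/\mathfrak n\cong\mathbb Z/N$. By Kolyvagin [Ko], $A^K(\mathbb Q)$ is finite. Hence $y_K+\bar y_K$ has infinite order.

Choose an integer $r>0$ with $r^2\equiv-d\pmod{4N}$, and put
$$N'=\frac{r^2+d}4,\qquad n=N'+r+1,\qquad\beta_0=1+\frac{r+\sqrt{-d}}2.$$
Then $\beta_0$ has norm $n$ and trace $t_0=r+2$, and $\mathcal O_K/(\beta_0-1)\cong\mathbb Z/N'$. Take $r$ so large that $N'>4\sqrt n$.

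A non-cuspidal point of $X$ is a pair $(C,Q)$, where $Q$ is a point of order $N'$ on the elliptic curve $C$. The pair is fixed by $T_n$ exactly when $\beta Q=Q$ for some endomorphism $\beta$ of degree $n$. Taking $C=\mathbb C/\mathcal O_K$ and $\beta=\beta_0$ shows that such pairs exist.

For any such pair, let $t$ be the trace of $\beta$. Then $N'$ divides $\deg(\beta-1)=n-t+1$, while $N'=n-t_0+1$. Since $|t-t_0|\le4\sqrt n<N'$, we get $t=t_0$. Thus $\operatorname{End}C=\mathcal O_K$, the element $\beta$ is $\beta_0$ or $\bar\beta_0$, and $Q$ generates $\ker(\beta-1)$. In particular the diagonal is not a component of $Z$.

The image of $(C,Q)$ in $X_0(N)$ is $(C,C[\mathfrak n])$ or $(C,C[\bar{\mathfrak n}])$, where $\mathfrak n=(N,\beta_0-1)$. These Heegner points form a single Galois orbit over $\mathbb Q$. The non-cuspidal part of $Z\cdot\Delta_X$ is effective, non-zero and rational, so its push-forward is a positive multiple of that orbit. By (6.1), $\phi_*P_T$ is a non-zero rational multiple of $y_K+\bar y_K$. $\square$

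**Proof that (b) implies (a):** If $L(A,1)\ne0$, then $A(\mathbb Q)$ is finite by [Ko], and $\phi_*P_T=0$.

Suppose instead that $L(A,s)$ vanishes to order at least two. Then $L'(A/K,1)=0$ for every imaginary quadratic field $K$. Let $x$ be a point with CM by any order of $K$. By the Gross–Zagier formula of Yuan, Zhang and Zhang ([Y-Z-Z], Theorem 1.2), the height of the trace of $\phi(x)$ to $K$ is a multiple of $L'(A/K,1)$. So this trace is torsion.

A component of $Z$ other than the diagonal meets $\Delta_X$ only at cusps and CM points. A diagonal component contributes $-K_X$, which is a combination of $\xi$, cusps and elliptic points. By (6.1), $P_T$ is therefore a rational combination of cusps and Galois orbits of CM points. Hence $\phi_*P_T=0$. $\square$

## §7. Bounding the local energies: Proof of Proposition 4.1

Put $\mu=c_1(\bar L)_v$ and $\nu=\pi_1^*\mu+\pi_2^*\mu$. The measure $\nu$ has mass $2(\ell+1)$.

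**Lemma 7.1.** *Let $v=\infty$ or $v\mid N$. There is a constant $C$, independent of $\ell$, with the following property. For every function $u$ on $Y$ at $v$ of the kind described in section 4, there is $c\in\mathbb R$ such that*
$$\int|u-c|^2\,d\nu\le C\,D_v(u).$$

**Proof:** Let $v=\infty$. Then $\mu=|f|^2dx\,dy/\|f\|^2$. Since $y|f|$ is bounded, $\nu$ is at most a fixed multiple of the hyperbolic measure. The lemma follows from Selberg's lower bound $3/16$ for the non-zero spectrum of $\Gamma_0(N\ell)$ [Se], with $c$ the mean of $u$.

Let $v=p\mid N$, and let $N_0$ be the prime-to-$p$ part of $N$. By [K-M], Chapter 13, the components of the special fibres of $X_0(N)$ and $Y$ through the cusp $\infty$ are reduced. They are isomorphic to $X_0(N_0)_{\mathbb F_p}$ and $X_0(N_0\ell)_{\mathbb F_p}$. Let $\zeta$ and $\zeta'$ be the corresponding Berkovich points.

Both $\pi_1$ and $\pi_2$ induce maps of degree $\ell+1$ between these components. So $\zeta'$ is the only preimage of $\zeta$ under either map. We take $c=u(\zeta')$.

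The measure $\mu$ is supported on a fixed finite graph. Each point $x$ of its support can therefore be joined to $\zeta$ by an injective path $x_t$, $0\le t\le\rho$, parametrized by length, with $x_0=\zeta$ and $\rho$ at most a fixed $\rho_0$. Fix $i$, let $m(y)$ be the local degree of $\pi_i$ at $y$, and set
$$U(t)=\sum_{\pi_i(y)=x_t}m(y)\,|u(y)-c|^2.$$
This function is continuous, and $U(0)=0$.

The preimage of the path is a finite graph. After subdivision, $\pi_i$ multiplies lengths on each edge by the local degree $m$; see [Th]. So $dt=m\,ds$ and $du/dt=u'/m$ on that edge. For all but finitely many $t$, the Cauchy–Schwarz inequality gives
$$|U'(t)|\le2\,U(t)^{1/2}\Big(\sum_{\pi_i(y)=x_t}\frac{u'(y)^2}{m(y)}\Big)^{1/2}.$$
Integrating, and applying Cauchy–Schwarz again, we find
$$U(\rho)\le\rho\int_0^\rho\sum_{\pi_i(y)=x_t}\frac{u'(y)^2}{m(y)}\,dt\le\rho_0\,D_p(u).$$
Now integrate over $x$ with respect to the probability measure $\mu$, and sum over $i$. This proves the lemma with $C=2\rho_0$. $\square$

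**Proof of Proposition 4.1:** Let $u=u_v$ be the function attached to $\bar M$. The curvature of $\bar M$ has total mass zero, so
$$D_v(u)=-\int(u-c)\,c_1(\bar M)_v\le2\int|u-c|\,d\nu\le2\big(2(\ell+1)\,C\,D_v(u)\big)^{1/2}.$$
Hence $\mathcal E_v(\bar M)=D_v(u)\le8C(\ell+1)$. $\square$

## §8. Examples

Suppose that $J_0(N)(\mathbb Q)$ is finite. Then $P_f=0$ for every map from $X_0(N)$ to an elliptic curve that is defined over $\mathbb Q$, and so $S_f^*$ is rational. This recovers, at the cusp $\infty$, the genus one theorem of [J-O'S-S].

The two behaviours can occur on the same group. The curve $X_0(37)$ has genus two, with newforms
$$f=q-2q^2-\cdots,\qquad g=q+q^3-\cdots,\qquad q=e(z).$$
The involution $w_{37}$ fixes $f\,dz$ and negates $g\,dz$. The parametrization $\phi$ attached to $f$ is the quotient by $w_{37}$. Its fibre over $0$ consists of the two cusps, so $P_f=0$.

Lemma 6.1 with $Z=\Delta_X$ gives $P_f+P_g=\frac12(K_X-2\infty)$. The differential $(f-g)\,dz$ has a simple zero at $\infty$ and no zero at the other cusp. Its divisor is therefore $\infty+Q$, where $Q$ is a non-cuspidal rational point, one of those found by Mazur and Swinnerton-Dyer [M-SD]. Thus $P_g=\frac12(Q-\infty)$.

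Now $\phi(Q)$ is a non-zero rational point of $y^2+y=x^3-x$, and this curve has no rational torsion. So $P_g\ne0$. On $\Gamma_0(37)$, the symbol $S_f^*$ is rational and $S_g^*$ takes a transcendental value.

We add a remark on the map $f\mapsto\Pi_{hol}(f\mathcal K_1)$ on $S_k(\Gamma)$, where $\Pi_{hol}$ is holomorphic projection. It is asked in [J-O'S] whether this map is diagonalizable and what its entries mean. Classical tools suffice here. Since $\mathcal K_1$ is real, the map is self-adjoint and hence diagonalizable. For distinct normalized Hecke eigenforms $f,g$ of level one, the Rankin–Selberg integral gives
$$\langle f\mathcal K_1,g\rangle=\frac{(k-1)!}{(4\pi)^k\zeta(2)}L(f\otimes g,k).$$
This value lies on the edge of the critical strip and is non-zero [Sh]. So no off-diagonal entry vanishes in the Hecke basis.

We close with a question. Theorem 1.3 makes essential use of two independent parametrizations of the same elliptic curve, and at the level of its conductor a curve has only one. Are there only finitely many newforms of elliptic curves over $\mathbb Q$ for which $P_f=0$?
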